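\documentclass[12pt]{amsart}
\usepackage[a4paper,left=28mm,right=28mm,top=28mm,bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title[Counterexamples for symmetric determinantal representations]
{Existence and density of counterexamples to the local-global principle for symmetric determinantal representations}
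\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every global field of characteristic different from two, and in every degree $n\geq4$, we construct smooth plane curves which have a symmetric determinantal representation over every completion but not over the field itself. With the results of Ishitsuka and Ito, this determines all pairs of a global field and a degree for which the local-global principle holds. When $4$ divides $n$, the counterexamples are Zariski dense, and they approximate any given locally representable curves at finitely many places. In the other degrees, their Zariski closure has codimension at most $7n-15$ in the space of plane curves, which has dimension $n(n+3)/2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric determinantal representation} of a smooth plane curve $C$ of degree $n$ over a field $k$ is a symmetric $n\times n$ matrix of linear forms over $k$ whose determinant defines $C$. Let $K$ be a global field. We call a smooth plane curve over $K$ a \emph{counterexample} if it has such a representation over $K_v$ for every place $v$, and has none over $K$. This paper determines the fields and degrees for which counterexamples exist, and shows that they are plentiful.

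We prove two theorems. We write $|\OO(n)|$ for the projective space of plane curves of degree $n$, which has dimension $n(n+3)/2$.

\begin{thm}[see Sections \ref{S:four} and \ref{S:other}]\label{Main1}
Let $K$ be any global field of characteristic different from two, and let $n\geq4$. Then there are counterexamples of degree $n$ over $K$. Their Zariski closure in $|\OO(n)|$ has codimension at most $7n-15$.
\end{thm}

\begin{thm}[see Subsection \ref{SS:proof2}]\label{Main2}
Assume moreover that $4\mid n$. Let $\Sigma$ be a finite set of places of $K$. For each $v\in\Sigma$, let $C_v$ be a smooth plane curve of degree $n$ over $K_v$ with a symmetric determinantal representation over $K_v$. Then there are counterexamples over $K$ arbitrarily close to $C_v$ for all $v\in\Sigma$ simultaneously. The counterexamples are Zariski dense in $|\OO(n)|$.
\end{thm}

Ishitsuka and Ito proved that there are no counterexamples of degree at most three \cite[Theorem 1.1]{II}, and none in characteristic two \cite{II2}. The classification is therefore complete.

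\begin{cor}
Let $K$ be a global field and $n\geq1$. The local-global principle for symmetric determinantal representations holds for all smooth plane curves of degree $n$ over $K$ if and only if $n\leq3$ or $K$ has characteristic two.
\end{cor}

\begin{rem}
Theorem \ref{Main1} answers both parts of \cite[Problem 1.6]{II}. It also proves the expectation, stated in the last remark of \cite{II}, that there are counterexamples of every degree $n\geq4$ over $\mathbb Q$ and over $\mathbb F_p(T)$ for odd $p$.
\end{rem}

We do not settle the following question. Remark \ref{R:limit} shows that the method of Theorem \ref{Main2} cannot apply to it.

\begin{prob}
Are the counterexamples Zariski dense when $n\geq5$ and $4\nmid n$?
\end{prob}

The link between symmetric determinants and contact curves goes back to Hesse and Dixon \cite{Dixon}; we use it in the form given by Beauville \cite{Beauville}. The first counterexamples are the quartics of \cite[Theorem 1.2]{II}. They are defined over a large extension of the ground field, and come from quartics with surjective mod $2$ Galois representation. Ishitsuka, Ito, Ohshita, Taniguchi and Uchida \cite[Theorem 8.1]{IIOTU} then obtained quartic counterexamples over every global field of characteristic different from two, using work of Elsenhans and Jahnel \cite{EJ} on the inverse Galois problem for bitangents. So the existence statement of Theorem \ref{Main1} for $n=4$ is theirs. Our arguments do not require a prescribed Galois image.

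The proofs use two mechanisms. For $4\mid n$, we twist the space of symmetric matrices by a quaternion algebra ramified at two places. (Twisted representations and Brauer obstructions to orbits are a theme of \cite{BGW}.) A typical determinant has exactly one Galois invariant theta characteristic, and it descends to all completions but two. At these two places we arrange for a different one to descend. For $4\nmid n$, we construct curves with a representation over each of the three quadratic subfields of a biquadratic field. As in \cite{JL} and \cite{IIOTU}, this field is chosen to have cyclic decomposition groups. In both cases we must exclude unexpected rational theta characteristics. We do so by viewing the curves as plane sections of a surface birational to a double plane, where the rational $2$-torsion is controlled by the components of the branch curve.

Sections \ref{S:theta} and \ref{S:arith} contain geometric and arithmetic preliminaries. Section \ref{S:torsion} computes the $2$-torsion of plane sections. Section \ref{S:quartic} introduces the quartics from which both constructions start. Section \ref{S:four} treats the degrees divisible by four, and Section \ref{S:other} treats the others.

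\subsection*{Notation}
From now on all fields have characteristic different from two, and $K$ is a global field. We write $\overline k$ and $k^{\sep}$ for an algebraic and a separable closure of $k$. The coordinates on $\PP^2$ are $x,y,z$. We call a form smooth or integral if the curve it defines is so. A \emph{net} is a symmetric matrix of linear forms in $x,y,z$, and $\adj$ denotes the adjugate matrix.

\section{Theta characteristics and contact curves}\label{S:theta}

Let $C$ be a smooth plane curve of degree $n\geq3$ over a field $k$, and let $H$ be the class of a line section.

\begin{defn}
A \emph{theta class} over $k$ is a Galois invariant element $\theta\in\Pic(C_{k^{\sep}})$ with $2\theta=(n-3)H$. It is a \emph{theta characteristic} over $k$ if it comes from a line bundle on $C$. It is \emph{non-effective} if $H^0(C_{k^{\sep}},\theta)=0$.
\end{defn}

Theta classes are the rational points of a torsor under the finite \'etale group scheme $\Jac(C)[2]$. In particular, those over $k^{\sep}$ and over $\overline k$ are the same.

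\begin{thm}[{\cite[Theorem B, (1.6), (2.3), Proposition 4.2]{Beauville}}]\label{T:Dixon}\ 
\begin{enumerate}
\item If the determinant of a net $M$ over $k$ defines $C$, the cokernel $\theta_M$ of $M\colon\OO_{\PP^2}(-2)^n\to\OO_{\PP^2}(-1)^n$ is a non-effective theta characteristic over $k$. Every non-effective theta characteristic over $k$ arises in this way.
\item If $k$ is separably closed, then $\theta_M=\theta_{M'}$ if and only if $M'=g\T Mg$ for some $g\in\GL_n(k)$. This $g$ is unique up to sign.
\end{enumerate}
\end{thm}

A form $G$ of degree $d$ over $\overline k$ is a \emph{contact form} if it cuts out a divisor $2Z$ on $C_{\overline k}$. We then put
\[
\eta_G=Z-\tfrac d2H\quad(d\text{ even}),\qquad
\theta_G=Z+\tfrac{n-3-d}2H\quad(d\equiv n-3\bmod2).
\]
The first is a $2$-torsion class and the second is a theta class. We have $\eta_{GG'}=\eta_G+\eta_{G'}$ and $\theta_{GG'}=\theta_G+\eta_{G'}$ whenever the right sides are defined, and $\eta_G=0$ if $G$ restricts to the square of a form on $C$. Note that
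\begin{equation}\label{E:eff}
\theta_G\text{ is effective if }\deg G\leq n-3.
\end{equation}

Suppose that the determinant of a homogeneous symmetric matrix $M$ of forms defines $C$. As $C$ is smooth, $\adj M$ has rank one at every point of $C$. So those of its diagonal entries that do not vanish on $C$ are contact forms, and the product of any two restricts to a square. If $M$ is a net, $\adj M$ induces the isomorphism $\theta_M(1)^{\otimes2}\cong\OO_C(n-1)$. Every section of $\theta_M(e+1)$ then comes from a vector $\xi$ of forms of degree $e$, and its square is $\xi\T(\adj M)\xi$. Hence
\begin{equation}\label{E:cof}
\theta_G=\theta_M\quad\text{for }G=\xi\T(\adj M)\xi\text{ not vanishing on }C.
\end{equation}

The next lemma is the formula for a Schur complement.

\begin{lem}\label{L:border}
Let $M$ be symmetric with $\det M=A\neq0$, let $\Xi$ have two columns, and let $P$ be symmetric of size two. Suppose that
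\[
\Xi\T M^{-1}\Xi+P=\frac1A\begin{pmatrix}G&B\\B&G'\end{pmatrix}.
\]
Then $\left(\begin{smallmatrix}M&\Xi\\ \Xi\T&-P\end{smallmatrix}\right)$ has determinant $(GG'-B^2)/A$, and its last two diagonal cofactors are $-G'$ and $-G$.
\end{lem}

In the rest of this section, $k$ is algebraically closed.

\begin{lem}[{cf.\ \cite[Remark 4.4]{Beauville}}]\label{L:dom}
The curve $C$ has a symmetric determinantal representation. Hence the determinant is a dominant map from nets of size $n$ to forms of degree $n$.
\end{lem}

\begin{proof}
Identify $\Pic^{g-1}(C)$ with $\Jac(C)$ by a theta characteristic, and let $\Theta$ be the divisor of effective classes. The theta group of $\OO(2\Theta)$ acts irreducibly on its sections \cite[\S1, Theorem 2]{MumfordEq}. So the translates of $2\Theta$ by $2$-torsion points span $|2\Theta|$. This system has no base point, so some translate misses the origin. Thus some theta characteristic lies outside $\Theta$.
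\end{proof}

A form $G$ of even degree $d$ is \emph{a square on} an integral curve $Z$ if $G/\ell^d\in k(Z)^{\times2}$, where $\ell$ is any linear form not vanishing on $Z$.

\begin{lem}\label{L:minor}
Let $M$ be a net of size $N\geq3$ with smooth determinant $A$.
\begin{enumerate}
\item If $N$ is odd, no form $\xi\T(\adj M)\xi$ is a square on $A$.
\item If $N$ is even and $\xi\in k^N$ is general, then $U=\xi\T(\adj M)\xi$ is smooth, and $A$ is not a square on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise \eqref{E:cof} gives $\theta_M=\frac{N-3}2H$, which is effective.

(2) Let $\mathcal B\subset\PP^{N-1}$ be the common zero locus of the quadrics $M(p)$, $p\in\PP^2$. The determinant of a net is singular at $p$ exactly when the matrix at $p$ has corank at least two, or has a kernel vector lying on all quadrics of the net. As $A$ is smooth, $M(p)e\neq0$ for all $p$ and all $e\in\mathcal B$. By the Jacobian criterion, $\dim\mathcal B=N-4$.

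Up to a scalar, $U$ is the determinant of the restriction of $M$ to the hyperplane $\xi\T e=0$. Suppose it is singular at $p$. If the restriction has corank one there, then $\xi=M(p)e$ with $[e]\in\mathcal B$. If it has corank at least two, then $A(p)=0$ and $\xi=M(p)e$ with $e\T M(p)e=0$. The classes $[\xi]\in\PP^{N-1}$ of these two kinds form sets of dimension at most $2+(N-4)$ and $1+(N-3)$. So $U$ is smooth for general $\xi$.

In a suitable basis, $M=\left(\begin{smallmatrix}M'&\zeta\\ \zeta\T&\lambda\end{smallmatrix}\right)$ with $\det M'=U$. Then $A\equiv-\zeta\T(\adj M')\zeta$ modulo $U$, and (1) applies to $M'$.
\end{proof}

\section{Brauer obstructions and specialization}\label{S:arith}

Let $\pi\colon\mathcal C\to S$ be a flat family of plane curves, possibly non-reduced. Then $\pi_*\OO_{\mathcal C}=\OO_S$ universally, and the Leray spectral sequence gives a homomorphism
\[
\ob\colon H^0(S,R^1\pi_*\mathbb G_m)\longrightarrow\Br(S)=H^2(S,\mathbb G_m).
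\]
It is functorial in $\mathcal C$ and $S$, and its kernel consists of the classes of line bundles on $\mathcal C$ \cite[\S8.1, Proposition 4]{BLR}. Over a field, its image is killed by the degree of any divisor, by restriction and corestriction. Also $2\ob(\theta)=0$ for a theta class $\theta$. This proves the first part of the following lemma.

\begin{lem}\label{L:ob}\ 
\begin{enumerate}
\item On a smooth plane curve with a divisor of odd degree, every theta class is a theta characteristic.
\item Over a local field $k$, the smooth curves with a symmetric determinantal representation form an open subset of $|\OO(n)|(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (2), the scheme of theta classes is \'etale over the space of smooth curves, so the projection is a local homeomorphism on $k$-points. Non-effectivity is an open condition. Finally, the evaluation of a Brauer class at $k$-points is locally constant \cite[Proposition 8.2.9]{Poonen}.
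\end{proof}

Let $S$ be a smooth $K$-rational variety and $\mathcal C\to S$ a family of smooth plane curves. Call $s\in S(K)$ \emph{typical} if every point of $\Jac(\mathcal C_s)[2](K)$ lies on a section of $\Jac(\mathcal C/S)[2]$ over $S$. We use Hilbert's irreducibility theorem in the following known form.

\begin{lem}\label{L:Hilbert}
The typical points are Zariski dense, and they are dense in $\prod_{v\in\Sigma}S(K_v)$ for every finite set $\Sigma$ of places.
\end{lem}

\begin{proof}
We may assume that $S$ is open in $\PP^r$. A point is typical if each connected component of the finite \'etale cover $\Jac(\mathcal C/S)[2]$ has connected fiber over it. Let $\mathcal U$ be a non-empty open subset of $\prod_{v\in\Sigma}S(K_v)$. By weak approximation and compactness, finitely many translates $g_i\mathcal U$ with $g_i\in\GL_{r+1}(K)$ cover $\prod_{v\in\Sigma}\PP^r(K_v)$. As $K$ is Hilbertian \cite[Chapter 13]{FJ}, there is $s\in\PP^r(K)$ such that all the points $g_i^{-1}s$ are typical. One of them lies in $\mathcal U$. Zariski density follows.
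\end{proof}

The next lemma is also well known; compare \cite{Sonn}.

\begin{lem}\label{L:biquad}
There is an extension $E=K(\sqrt a,\sqrt b)$ of degree four such that every completion of $K$ contains one of the three quadratic subfields of $E$.
\end{lem}

\begin{proof}
Choose a non-square $a$. Let $\Sigma\neq\emptyset$ be a finite set containing the archimedean places and the places where $2$ or $a$ is not a unit. The image of $\prod_{v\in\Sigma}K_v^{\times2}\times\prod_{v\notin\Sigma}\OO_v^\times$ in the id\`ele class group is open of finite index. Choose $w\notin\Sigma$ that splits completely in its class field and in $K(\sqrt a)$. Then some $b\in K^\times$ is a square at the places of $\Sigma$, a uniformizer at $w$, and a unit elsewhere. At $w$, the element $a$ is a square. Outside $\Sigma\cup\{w\}$, one of the units $a,b,ab$ is a square.
\end{proof}

\section{Two-torsion points on plane sections}\label{S:torsion}

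In this section $k$ is algebraically closed and $n\geq4$. Let $A,B,F$ be forms of degrees $n-2,n-1,n$. For a linear form $L$, put
\[
F_L=F+2LB+L^2A,\qquad R=B^2-AF,
\]
so that
\begin{equation}\label{E:disc}
AF_L=(B+LA)^2-R.
\end{equation}

\begin{prop}\label{P:torsion}
Assume the following.
\begin{enumerate}
\item[(a)] $R$ is squarefree and prime to $A$. It has an irreducible factor of odd degree, and it is not a product of concurrent lines.
\item[(b)] There is no point at which $A,B,F$ all vanish to order at least two.
\item[(c)] No non-constant squarefree factor of $A$ of even degree is a square on every component of $R$.
\end{enumerate}
Then, for general linear forms $L_0$ and $\ell$, the curve $C$ over $k(t)$ defined by $F_{L_0+t\ell}$ is smooth, and the following hold.
\begin{enumerate}
\item Every element of $\Jac(C)[2](k(t))$ is $\eta_G$ for a contact form $G\mid R$ of even degree.
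\item For such a form, $\eta_G=0$ if and only if $G$ is $1$ or $R$ up to a scalar.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: $F_L$ is smooth for general $L$.}
Suppose $F_L$ is singular at $p$, and work in an affine chart. Then $F_L(p)=0$ and
\[
dF+2L\,dB+L^2dA+2(B+LA)\,dL=0\quad\text{at }p.
\]
If $(B+LA)(p)\neq0$, these equations leave at most two possibilities for $(L(p),dL)$, hence for $L$. Letting $p$ vary, we get a set of dimension at most two. If $(B+LA)(p)=0$ and $A(p)\neq0$, then $p$ is one of the finitely many singular points of $R$ by \eqref{E:disc}, and $L(p)$ is determined. In the remaining case, $p$ is one of the finitely many common zeros of $A,B,F$, and (b) leaves at most two values for $L(p)$. The space of linear forms has dimension three, so a general $L$ avoids all cases.

\emph{Step 2: $R$ restricts to a square, possibly zero, on only finitely many lines.}
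Such a line, if it is not a component of $R$, meets a component of odd degree with odd multiplicity at some point. That point must lie on another component, so it is a singular point of $R$. It is therefore enough to treat lines through one point, say $(0:1:0)$. By (a), $R(x,y,1)$ is a non-constant squarefree element of $k(x)[y]$. Its roots over $\overline{k(x)}$ have multiplicity one or a power of the characteristic, which is odd. So $R(c,y,1)$ is a square for only finitely many $c\in k$.

\emph{Step 3: $F_{L_0+c\ell}$ is integral for every $c\in k$.}
Let $Y\subset\PP^3$ be the surface $F+2wB+w^2A=0$, and let $O=(0:0:0:1)$. The surface is integral by (a), and its section by the plane $w=L$ is the curve $F_L=0$. For $1\leq d\leq n/2$, let $\mathcal B_d\subset(\PP^3)^\vee$ be the closed set of planes whose section contains a curve of degree $d$. It suffices to show $\dim\mathcal B_d\leq1$, because a general pencil of planes then misses every $\mathcal B_d$.

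A line of $Y$ through $O$ corresponds to a common zero of $A,B,F$. Any other line of $Y$ projects to a line on which $R$ is a square, by \eqref{E:disc}. So $Y$ has finitely many lines, and $\dim\mathcal B_1\leq1$.

Let $d\geq2$, and choose a general point $p_0\in\PP^2$. On every line through $p_0$, the form $R$ is not a square by Step 2, and the greatest common divisor of $A,B,F$ has degree at most one by (b). By Gauss's lemma, the plane through $O$ above this line cuts $Y$ in an integral curve, or in a line and an integral curve of degree $n-1$. These planes form a line in $(\PP^3)^\vee$ disjoint from $\mathcal B_d$. Hence $\dim\mathcal B_d\leq1$.

\emph{Step 4: proof of (1).}
We adapt the classical norm argument for $2$-torsion on a double cover. Change coordinates so that $\ell=z$, and dehomogenize by $z=1$. By generality, $z\nmid A$, the restriction of $R$ to $z=0$ is not a square, and $C$ meets $z=0$ in $n$ distinct points outside $R=0$.

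Let $Y_0$ be the affine surface $F_{L_0+tz}(x,y,1)=0$ with coordinates $x,y,t$. Its function field, which is also that of $C$, is $\mathcal E=\mathcal F(\sqrt R)$ with $\mathcal F=k(x,y)$. By Step 3, its prime divisors are the affine closed points of $C$ and the fibers $t=c$, and $t-c$ is a uniformizer along the latter. Over $A\neq0$, the surface $Y_0$ is the normal double cover $s^2=R$ of the plane.

Let $\eta\in\Jac(C)[2](k(t))$. By Tsen's theorem it is the class of a divisor $D$ on $C$. Write $2D=\operatorname{div}\varphi$. Multiplying $\varphi$ by squares or by elements of $k(t)^\times$ does not change $\eta$. So we may assume that $\varphi$ has even valuation along every prime divisor of $Y_0$. Then
\[
N_{\mathcal E/\mathcal F}(\varphi)=A'h^2
\]
with $h\in\mathcal F^\times$ and $A'$ a squarefree factor of $A$. The line at infinity is inert in $\mathcal E$, so $\deg A'$ is even. Write $A'=N(\varphi/h)=r_1^2-Rr_2^2$ with $r_i\in\mathcal F$. Along a component of $R$, the left side is a unit, and the two terms on the right have valuations of different parity. Thus $A'$ is a square on that component. By (c), we may take $A'=1$.

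Hilbert's Theorem 90 gives $\varphi/h=\psi/\overline\psi=\psi^2/N(\psi)$. So we may replace $\varphi$ by a squarefree polynomial $G\in k[x,y]$. Suppose an irreducible factor of $G$ does not divide $R$. It is unramified in $\mathcal E$, and it lies below a prime divisor of $Y_0$. The latter is true even if it divides $A$, since it then does not divide $B$. Along that divisor $G$ has valuation one, a contradiction. Hence $G\mid R$. The valuations at the points of $C$ on $z=0$ show that $\deg G$ is even. Thus $\eta=\eta_G$.

\emph{Step 5: proof of (2).}
We have $\eta_R=0$ by \eqref{E:disc}. Conversely, if $\eta_G=0$, then $G=r(t)\psi^2$ with $r\in k(t)^\times$ and $\psi\in\mathcal E^\times$. The components of $R$ ramify in $\mathcal E$, so $G$ has even valuation along every fiber $t=c$. Hence $r$ is a square. So $G$ is a square in $\mathcal F(\sqrt R)$, and it is $1$ or $R$ up to a scalar.
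\end{proof}

\begin{cor}\label{C:generic}
Let $n\geq4$ be even. Over the space of nets of size $n$ with smooth determinant, the $2$-torsion of the Jacobian has no non-zero section.
\end{cor}

\begin{proof}
Take a general net $M$. Let $A$ be its leading principal minor of size $n-2$, and write the Schur complement of that block as $\frac1A\left(\begin{smallmatrix}U&B\\B&V\end{smallmatrix}\right)$. For $F=-\det M$ we get $R=UV$. Adding $L$ to the entries $(n-1,n)$ and $(n,n-1)$ replaces $F$ by $F_L$.

The principal minors $A,U,V$ are smooth, by Lemma \ref{L:dom} or directly for conics, and $U,V$ are not proportional. So (a) and (b) hold, and (c) follows from Lemma \ref{L:minor}(1). Since $U$ and $V$ have odd degree, the only factors of $R$ of even degree are $1$ and $R$. Every section therefore vanishes on the pencil of Proposition \ref{P:torsion}, and so it vanishes everywhere.
\end{proof}

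\section{A family of quartics}\label{S:quartic}

For non-zero constants $a_1,a_2,b_1,b_2$, put $p=a_1b_1$, $q=a_2b_2$, $\tau=\frac12(2+p+q)xz$, and
\[
T_1=\begin{pmatrix}a_1x&z\\z&a_2x\end{pmatrix},\qquad
T_2=\begin{pmatrix}b_1z&x\\x&b_2z\end{pmatrix}.
\]
Then
\begin{equation}\label{E:T}
T_1T_2-\tau=\begin{pmatrix}\frac12(p-q)xz&a_1x^2+b_2z^2\\a_2x^2+b_1z^2&-\frac12(p-q)xz\end{pmatrix}.
\end{equation}
The square of this matrix is the scalar
\[
\phi=a_1a_2x^4+\kappa x^2z^2+b_1b_2z^4,\qquad\kappa=p+q+\tfrac14(p-q)^2.
\]
Consequently
\begin{equation}\label{E:quartic}
\det\begin{pmatrix}T_1&yI_2\\yI_2&T_2\end{pmatrix}=\det(T_1T_2-y^2)=(y^2-\tau)^2-\phi.
\end{equation}

\begin{lem}\label{L:qsmooth}
If $\phi$ is squarefree and $pq\neq1$, the quartic \eqref{E:quartic} is smooth.
\end{lem}

\begin{proof}
At a singular point, $y(y^2-\tau)=0$ and $(x,z)\neq(0,0)$. If $y^2=\tau$, we get a multiple root of $\phi$. If $y=0$, we get a multiple root of $\det T_1\det T_2=(a_1a_2x^2-z^2)(b_1b_2z^2-x^2)$, which is squarefree because $pq\neq1$.
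\end{proof}

\section{Counterexamples in degrees divisible by four}\label{S:four}

Throughout this section, $n=4r$.

\subsection{A local construction}

\begin{prop}\label{P:local}
Let $k$ be a non-archimedean local field of odd residue characteristic. There is a smooth plane curve of degree $n$ over $k$ with non-effective theta classes $\theta,\theta'$ over $k$ such that $\ob(\theta)=0$ and $\ob(\theta')\neq0$.
\end{prop}

\begin{proof}
First let $r=1$. Choose a uniformizer $\varpi$ and a non-square unit $c$. Take $(a_1,a_2,b_1,b_2)=(1,c,-4,-\varpi/4)$ in Section \ref{S:quartic}. Then $\kappa=3q+q^2/4$ is divisible by $\varpi$, and $\phi=cx^4+\kappa x^2z^2+\varpi z^4$. By Lemma \ref{L:qsmooth}, the net $M_1$ in \eqref{E:quartic} defines a smooth quartic $C_1$.

The forms $(y^2-\tau,x^2,z^2)$ define a morphism from $C_1$ to the conic
\[
X^2=cY^2+\kappa YZ+\varpi Z^2.
\]
This conic has no $k$-point, as one sees by completing the square and comparing valuations. So its geometric divisor class of degree one has non-zero obstruction. Pull this class back to $C_1$ and subtract $H$. We get $\eta\in\Jac(C_1)[2](k)$ with $\ob(\eta)\neq0$. The theta class $\theta_{M_1}+\eta$ is non-effective. Indeed, $C_1$ is not hyperelliptic, so an effective class of degree two contains a unique effective divisor, and that divisor would descend to $k$.

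For general $r$, we deform $M_0=M_1^{\oplus r}$. Let $S$ be the space of nets of size $n$ with non-zero determinant. Let $\pi\colon\mathcal C\to S$ be the family of their curves, and let $\mathcal M$ be the cokernel of the universal net as in Theorem \ref{T:Dixon}. It is flat over $S$, since the net is injective on each fiber.

The fiber of $\mathcal C$ at $M_0$ is a nilpotent thickening of $C_1$, so it has the same \'etale cohomology. By proper base change, $\eta$ is a Galois invariant element of the stalk of $R^1\pi_*\mu_2$ at $M_0$. It therefore extends to a section $\widetilde\eta$ over a connected \'etale neighborhood $S'\to S$ having a $k$-point $s_0$ above $M_0$. The class $\ob(\widetilde\eta)\in\Br(S')$ takes the value $\ob(\eta)$ at $s_0$, hence at all nearby $k$-points.

\'Etale locally on $S'$, the section $\widetilde\eta$ is represented by a line bundle. On the geometric fiber at $s_0$, the sheaf $\mathcal M\otimes\widetilde\eta$ is $(\theta_{M_1}\otimes\eta)^{\oplus r}$, which has no sections. By semicontinuity, the same holds over a Zariski neighborhood of $s_0$. As $S'$ is smooth, the $k$-points near $s_0$ are Zariski dense. By Lemma \ref{L:dom}, we can choose such a point $s$ in this neighborhood whose net $M$ has smooth determinant. Take $\theta=\theta_M$ and $\theta'=\theta_M+\widetilde\eta(s)$.
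\end{proof}

\subsection{Twisted nets}

Let $\beta\in\Br(K)$ be the class of a quaternion algebra. Write it as the cup product of two characters $\chi_1,\chi_2\colon\Gal(K^{\sep}/K)\to\mathbb Z/2$, and put
\[
g_\gamma=\left(\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\chi_1(\gamma)}\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\chi_2(\gamma)}\right)\otimes I_{n/2}.
\]
This is a cocycle in $\GL_n/\mu_2$ with coboundary $\beta$. By Galois descent, there is a $K$-form $W$ of the vector space of nets such that, for fields $k\supset K$,
\[
W(k)=\{\text{nets }M\text{ over }k^{\sep}:\gamma(M)=g_\gamma\T Mg_\gamma\text{ for all }\gamma\in\Gal(k^{\sep}/k)\}.
\]
Since $\det g_\gamma=\pm1$, an element of $W(k)$ has its determinant in $k[x,y,z]$.

\begin{lem}\label{L:twist}
Let $C$ be a smooth plane curve of degree $n$ over $k\supset K$. The non-effective theta classes over $k$ with obstruction $\beta_k$ are exactly the classes $\theta_M$, where $M\in W(k)$ and $\det M$ defines $C$.
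\end{lem}

\begin{proof}
Let $M$ be a net over $k^{\sep}$ defining $C$. By Theorem \ref{T:Dixon}, $\theta_M$ is Galois invariant if and only if $\gamma(M)=h_\gamma\T Mh_\gamma$ for some matrices $h_\gamma$. These then form a cocycle in $\GL_n/\mu_2$. They induce isomorphisms between $\theta_M$ and its conjugates, so the coboundary of this cocycle is $\ob(\theta_M)$. In particular, $\ob(\theta_M)=\beta_k$ for $M\in W(k)$.

The coboundary map $H^1(k,\GL_n/\mu_2)\to H^2(k,\mu_2)=\Br(k)[2]$ is injective. Indeed, after twisting, each fiber is the image of $H^1$ of the unit group of a central simple algebra, which is trivial. So if $\ob(\theta_M)=\beta_k$, then $g_\gamma=\pm u^{-1}h_\gamma\gamma(u)$ for some $u\in\GL_n(k^{\sep})$. This gives $u\T Mu\in W(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main2}}\label{SS:proof2}

Choose distinct non-archimedean places $v_1,v_2\notin\Sigma$ of odd residue characteristic. Let $\beta$ be the class of the quaternion algebra ramified exactly at $v_1,v_2$. Let $C_{v_1},C_{v_2}$ be curves as in Proposition \ref{P:local}. The group $\Br(K_{v_i})[2]$ has order two, and $\beta$ vanishes at the places of $\Sigma$. So, by Lemma \ref{L:twist}, each $C_v$ with $v\in\Sigma\cup\{v_1,v_2\}$ is defined by the determinant of some $M_v\in W(K_v)$.

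Apply Lemma \ref{L:Hilbert} to the open subset of $W$ where the determinant is smooth. Choose a typical $M\in W(K)$ close to all the $M_v$, and let $C$ be its curve. Corollary \ref{C:generic} gives $\Jac(C)[2](K)=0$, so $\theta_M$ is the only theta class over $K$. Its obstruction is $\beta\neq0$. Hence $C$ has no symmetric determinantal representation over $K$.

For $v\neq v_1,v_2$, the class $\theta_M$ is a non-effective theta characteristic over $K_v$. At $v_1$ and $v_2$, the curve $C$ has a representation by Lemma \ref{L:ob}(2), because $C_{v_i}$ has one. Thus $C$ is a counterexample, as close as we wish to $C_v$ for $v\in\Sigma$. The admissible $M$ are Zariski dense in $W$, so their curves are Zariski dense in $|\OO(n)|$ by Lemma \ref{L:dom}. \qed

\section{Counterexamples in the other degrees}\label{S:other}

Fix $E=K(\sqrt a,\sqrt b)$ as in Lemma \ref{L:biquad}. The element $\sqrt a+\sqrt b+\sqrt a\sqrt b$ has four distinct conjugates $\alpha_1,\dots,\alpha_4$. Put
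\[
l_i=x-\alpha_iz,\qquad f=l_1l_2l_3l_4=x^4+f_2x^2z^2+f_3xz^3+f_4z^4.
\]
Here $f_3=-8ab\neq0$. The four lines pass through $o=(0:1:0)$, and $\Gal(E/K)$ permutes them simply transitively. We call lines through $o$ \emph{vertical}, and we write $l_I=\prod_{i\in I}l_i$. We shall also use
\[
Q=x^2+yz,\qquad A_{\mathrm{cub}}=(Q^2-f)/z=zy^2+2x^2y-f_2x^2z-f_3xz^2-f_4z^3.
\]
This cubic is smooth. Its part $z\neq0$ is isomorphic to $w^2=f(x,1)$, and it is visibly smooth at its two points $o$ and $(1:0:0)$ on $z=0$.

Subsections \ref{SS:blocks}--\ref{SS:big} treat $n\geq6$, and Subsection \ref{SS:five} treats $n=5$.

\subsection{Blocks}\label{SS:blocks}

\begin{defn}
A \emph{block} of degree $d\geq1$ over a field $k\supset K$ is a quadruple $(A;U,V,B)$ of forms over $k$ of degrees $d,d-1,d-1,d+1$, with $A\neq0$, having the following property. For every $g=l_il_j$ with $i\neq j$, put $h=f/g$ and let $k_g$ be the field generated over $k$ by the coefficients of $g$. Then over $k_g$ we can write
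\[
\frac1A\begin{pmatrix}gU&B\\B&hV\end{pmatrix}=\Xi\T M^{-1}\Xi+P.
\]
Here $M$ is a net of size $d$ with $\det M\in k_g^\times A$, the matrix $\Xi$ is a $d\times2$ matrix of linear forms, and $P$ is a net of size two.
\end{defn}

Direct sums of nets show that the \emph{sum}
\[
(AA';\ UA'+U'A,\ VA'+V'A,\ BA'+B'A)
\]
of two blocks is a block. We may also replace $B$ by $B+LA$ for a linear form $L$.

\begin{lem}\label{L:block}
For a block of degree $d$, the quotient $F=(B^2-fUV)/A$ is a form of degree $d+2$. Suppose that $F$ is smooth and $UV\neq0$. Then its curve has a symmetric determinantal representation over each $k_g$, and $U$, $V$ and all $l_il_j$ are contact forms.
\end{lem}

\begin{proof}
Lemma \ref{L:border} gives a net over $k_g$ whose determinant is proportional to $F$, and which has diagonal cofactors proportional to $gU$ and $hV$. So $gU$ and $hV$ are contact forms for every $g$. The product of $l_il_mU$ and $l_jl_mU$ shows that $l_il_j$ is a contact form. Hence so are $U$ and $V$.
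\end{proof}

\begin{lem}\label{L:small}
The quadruple $(z;\mu^2,\nu^2,\mu\nu x^2)$ is a block for constants $\mu,\nu$. The quadruple $(A_{\mathrm{cub}};\mu^2,\nu^2,\mu\nu Q)$ is a block for linear forms $\mu,\nu$.
\end{lem}

\begin{proof}
For the first, take $M=(z)$ and $\Xi=(\mu x,\nu x)$, and use $g\equiv h\equiv x^2$ modulo $z$. In particular, $(z;1,1,Q)$ is a block. Lemma \ref{L:border} gives a net $M'$ of size three with determinant $-A_{\mathrm{cub}}$, in which the Schur complement of the first entry is $-\frac1z\left(\begin{smallmatrix}g&Q\\Q&h\end{smallmatrix}\right)$. The lower right block of $M'^{-1}$ is the inverse of this matrix, namely $A_{\mathrm{cub}}^{-1}\left(\begin{smallmatrix}h&-Q\\-Q&g\end{smallmatrix}\right)$. For the second quadruple, take the net $M'$ and the columns $(0,0,\mu)\T$ and $(0,-\nu,0)\T$.
\end{proof}

Blocks of large degree come from Lagrangian subspaces. Let $N=2m$ be a positive multiple of four. Give $k^N=k^m\oplus k^m$ the split symmetric form $\langle\,,\rangle$, and write $*$ for the adjoint. Multiplication by the Gram matrix identifies self-adjoint matrices with symmetric ones. Consider the following data.
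\begin{enumerate}
\item[(D1)] An alternating $m\times m$ matrix over $E\otimes_Kk$ such that the graphs $\Lambda_1,\dots,\Lambda_4$ of its four conjugates are pairwise transversal. These graphs are Lagrangian.
\item[(D2)] A self-adjoint matrix $\Phi(x,z)$ of linear forms with $\Phi(\alpha_i,1)\Lambda_i\subset\Lambda_i$ for all $i$.
\item[(D3)] A vector $\xi\in k^N$, and a vector $\zeta(x,z)$ of quadratic forms with $\zeta(\alpha_i,1)\in\Lambda_i$ for all $i$.
\end{enumerate}
Put $M=y+\Phi$ and
\begin{gather*}
A_1=\det M,\qquad U_1=\langle\xi,(\adj M)\xi\rangle,\\
V_1=\langle\zeta,(\adj M)\zeta\rangle/f,\qquad B_1=\langle\xi,(\adj M)\zeta\rangle.
\end{gather*}
On $l_i=0$, the matrix $\adj M$ preserves $\Lambda_i$, because it is a polynomial in $M$. So $V_1$ is a form.

\begin{lem}\label{L:big}
The quadruple $(A_1;U_1,V_1,B_1)$ is a block. The data (D1)--(D3) are parametrized by a vector bundle over a dense open subset of an affine space over $K$. The data (D1) and (D2) form a variety of dimension $N^2-N$.
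\end{lem}

\begin{proof}
We make an elementary transformation along two of the Lagrangians. Take $g=l_1l_2$; the other cases are alike. Let $\pi_1,\pi_2$ be the projections for the decomposition $\Lambda_1\oplus\Lambda_2$, so that $\pi_1^*=\pi_2$. The matrix $\Pi=l_2\pi_1+l_1\pi_2$ is unchanged when the two indices are exchanged, so it is defined over $k_g$. It satisfies $\Pi^*\Pi=g$.

On $l_i=0$, for $i=1,2$, the image of $\Pi$ lies in $\Lambda_i$ and $\Pi^*$ kills $\Lambda_i$. Therefore
\[
M'=\Pi^*M\Pi/g=\Pi^{-1}M\Pi,\qquad\xi'=\Pi^*\xi,\qquad\zeta'=\Pi^*\zeta/g
\]
have linear entries. The matrix $M'$ is self-adjoint with determinant $A_1$, and $\Pi M'^{-1}\Pi^*=gM^{-1}$. So the Gram matrix of $\xi',\zeta'$ with respect to $M'^{-1}$ is $A_1^{-1}\left(\begin{smallmatrix}gU_1&B_1\\B_1&hV_1\end{smallmatrix}\right)$, as required.

Since $m$ is even, (D1) defines a dense open subset of an affine space of dimension $2m(m-1)$. The conditions in (D2) and (D3) are linear and Galois stable. We check that they are independent at every geometric point.

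The $i$-th condition in (D2) says that the symmetric form attached to $\Phi(\alpha_i,1)$ vanishes on $\Lambda_i$. Now $\Lambda_1$ is the graph of an isomorphism $\Lambda_2\to\Lambda_3$. So every symmetric form on $\Lambda_1$ extends to one that vanishes on $\Lambda_2$ and on $\Lambda_3$. Multiplying by $l_4$, we get an arbitrary value in the first condition and zero in the others. For (D3), the vectors in $l_3l_4\Lambda_2$ do the same. The other indices are symmetric. Finally, $2m(m-1)+N(N+1)-2m(m+1)=N^2-N$.
\end{proof}

\subsection{Smoothness of the large block}

In this subsection, $k=\overline K$. Four pairwise transversal Lagrangians lie in one family, because $m$ is even, so they have a common transversal Lagrangian. After an isometry they are therefore of the form (D1).

\begin{prop}\label{P:good}
There are data (D1) and (D2) over $k$ with the following properties.
\begin{enumerate}
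\item $A_1$ is smooth, and $A_1(1,y,0)$ has a simple root.
\item There is a matrix $\Omega(x,z)$ of quadratic forms with $\Omega^*\Omega=f$ and $\Omega(\alpha_i,1)k^N\subset\Lambda_i$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $N=4$. A linear change of $x,z$ takes $f$ to $x^4+\rho x^2z^2+z^4$ with $\rho^2\neq4$. Choose $\delta\neq0,\pm1$, and choose $s$ with $s+s^2/4-\delta^2=\rho\delta$. Let $p,q$ be the roots of $X^2-sX+\delta^2$. They are distinct, since $s=\pm2\delta$ would give $\rho=\pm2$. In Section \ref{S:quartic}, take $(a_1,a_2,b_1,b_2)=(p,q,1,1)$. Then $\phi=\delta^2x^4+\rho\delta x^2z^2+z^4$ is equivalent to $f$. After a linear substitution in $T_1,T_2,\tau$, we may assume $\phi=f$ in the original coordinates. Put
\[
\Phi=\begin{pmatrix}0&T_2\\T_1&0\end{pmatrix},\qquad
\Omega=\Phi^2-\tau=\begin{pmatrix}T_2T_1-\tau&0\\0&T_1T_2-\tau\end{pmatrix}.
\]
Both are self-adjoint, they commute, and $\Omega^2=f$.

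As $p\neq q$, the entries of \eqref{E:T} span all binary quadratic forms. Its values at the four roots of $f$ are thus non-zero, pairwise non-proportional nilpotent matrices. They have distinct images, and so do their transposes. Hence the images $\Lambda_i$ of $\Omega(\alpha_i,1)$ are pairwise transversal Lagrangians, stable under $\Phi(\alpha_i,1)$. The quartic $\det(y+\Phi)=(y^2-\tau)^2-f$ is smooth by Lemma \ref{L:qsmooth}. It has a simple root on $z=0$, because $f(1,0)\neq0$.

Now let $N=4r$. Take the orthogonal sum of $r$ copies of the $\Lambda_i$ and of $\Omega$. Then (2) holds. Put $\Phi_0=\bigoplus_j(\Phi+\lambda_j)$, with general linear forms $\lambda_j(x,z)$. The curve $\det(y+\Phi_0)=0$ is a union of translates $C_1,\dots,C_r$ of the quartic.

Only finitely many vertical lines are tangent to the quartic. For general $\lambda_j$, distinct translates do not meet on these lines or on $z=0$, and no three have a common point. A tangency of $C_i$ and $C_j$ elsewhere determines the value and the derivative of $\lambda_i-\lambda_j$ in terms of two points of the quartic on one vertical line. Such pairs of points depend on one parameter, while $\lambda_i-\lambda_j$ depends on two. So the union is nodal, no branch at a node has a vertical tangent, and there is a simple root on $z=0$.

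Let $\mathfrak p\in C_i\cap C_j$ be a node, and let $e_i,e_j$ be the kernel vectors of the two summands at $\mathfrak p$. Identify each summand with the quadratic space $(\mathrm{Mat}_2(k),\det)$, in such a way that its four Lagrangians are right ideals. This is possible because they lie in one ruling. The $y$-derivative of the equation of $C_j$ at $\mathfrak p$ is a multiple of $\langle e_j,e_j\rangle$ and is non-zero. So $e_j$ is an invertible matrix, and some right multiplication $X$ from the $j$-th summand to the $i$-th satisfies $\langle e_i,Xe_j\rangle\neq0$. Both $X$ and $X^*$ respect the four Lagrangians. Multiplying $X+X^*$ by a linear form in $x,z$ gives a matrix $\Psi$ satisfying (D2), with $\langle e_i,\Psi(\mathfrak p)e_j\rangle\neq0$. A general $\Psi$ satisfying (D2) has this property at all nodes at once.

Consider $y+\Phi_0+t\Psi$ near $\mathfrak p$ and $t=0$. Taking a Schur complement reduces its determinant, up to a unit, to
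\[
\det\begin{pmatrix}s_i+O(t)&tu\\tu&s_j+O(t)\end{pmatrix},
\]
where $s_i,s_j$ are local equations of $C_i,C_j$ and $u$ is a unit. In suitable local coordinates $s_i',s_j',t$, the family is $s_i's_j'=t^2$. So every node is smoothed, and $\Phi_0+t\Psi$ satisfies (1) for general $t$.
\end{proof}

For such data, $M''=\Omega^*M\Omega/f=\Omega^{-1}M\Omega$ is self-adjoint with linear entries and determinant $A_1$. For $\zeta=\Omega\xi''$ with $\xi''\in k^N$, we get $V_1=\langle\xi'',(\adj M'')\xi''\rangle$. Lemma \ref{L:minor}(2) applies to both $M$ and $M''$. Since $\adj M$ vanishes at no point, we obtain the following.

\begin{cor}\label{C:good}
For data as in Proposition \ref{P:good}, we can choose (D3) so that $U_1$ and $V_1$ are smooth and not proportional, $A_1$ is not a square on $U_1$, and $U_1$ does not vanish at a prescribed point.
\end{cor}

\subsection{Counterexamples of degree at least six}\label{SS:big}

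Let $n\geq6$ and $4\nmid n$. Write
\[
n=N+d+2,\qquad4\mid N,\quad N\geq4,\quad d\in\{0,1,3\}.
\]
Put $A_0=1$, $z$ or $A_{\mathrm{cub}}$ according as $d=0$, $1$ or $3$. Start with the block of Lemma \ref{L:big}. If $d>0$, add the block of degree $d$ from Lemma \ref{L:small}. Then add a linear form times the first entry to the last entry. We get a block $(A;U,V,B)$ with
\[
A=A_0A_1,\qquad U=A_0U_1+\mu^2A_1,\qquad V=A_0V_1+\nu^2A_1,
\]
where $\mu=\nu=0$ if $d=0$. The form $F=(B^2-fUV)/A$ has degree $n$, and
\[
R=B^2-AF=fUV,\qquad\deg U=\deg V=n-3.
\]
By Lemma \ref{L:big}, all these choices are parametrized by a smooth $K$-rational variety $\mathcal P$. Together with each $F$, the family contains all the forms $F_L$.

\begin{lem}\label{L:hyp}
At some point of $\mathcal P(\overline K)$, the forms $U,V$ are integral and the hypotheses of Proposition \ref{P:torsion} hold.
\end{lem}

\begin{proof}
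For $d=0$, use Proposition \ref{P:good} and Corollary \ref{C:good}.

Let $d>0$, and take data as in Proposition \ref{P:good}. We may assume that $A_0$ and $A_1$ meet transversally at some point $\mathfrak p$. For $d=1$ this is part of that proposition. For $d=3$, choose points of the two curves on a general vertical line; their tangents are not vertical. Replace $\Phi$ by $\Phi+\lambda(x,z)$, choosing the value and derivative of $\lambda$ so that the points coincide and the tangents differ. Now choose (D3) as in Corollary \ref{C:good}, with $U_1(\mathfrak p)\neq0$.

Let $\mu_0$ be a general form of degree $(d-1)/2$. The forms $A_0U_1$ and $\mu_0^2A_1$ are coprime. So $A_0U_1+c\mu_0^2A_1$ is irreducible over $\overline K(c)$, for an indeterminate $c$. It is smooth at every point of $A_0=A_1=0$, where its differential is $U_1\,dA_0+c\mu_0^2\,dA_1$. Having a smooth rational point, it is geometrically integral. The same holds with $V_1$ in place of $U_1$. Hence, if $\mu,\nu$ are general scalar multiples of $\mu_0$, then $U,V$ are integral, not proportional, prime to $A$, and smooth along $A_0=A_1=0$. This gives (a).

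A singular point of $A$ lies on $A_0=A_1=0$. It is not $o$, since $A_1(o)\neq0$. So $R=fUV$ has multiplicity at most three there. If $A,B,F$ all vanished to order two, this multiplicity would be at least four. This gives (b).

The only non-constant factor of $A$ of even degree is $A_1$. It has a simple zero on $U$ at the smooth point $\mathfrak p$. This gives (c).
\end{proof}

Let $S\subset\mathcal P$ be the open subset where $F$ is smooth and $UV\neq0$. It is non-empty by Lemma \ref{L:hyp} and Proposition \ref{P:torsion}.

\begin{prop}\label{P:counter}
For every typical $s\in S(K)$, the curve $C$ defined by $F$ is a counterexample.
\end{prop}

\begin{proof}
Each quadratic subfield of $E$ is a field $K_g$. By Lemmas \ref{L:block} and \ref{L:biquad}, $C$ has a representation over every completion.

We claim that every product $G=l_IU^iV^j$ of even degree, with $i,j\in\{0,1\}$, is a contact form throughout $S_{\overline K}$. If $n$ is odd, then $|I|$ is even, and Lemma \ref{L:block} applies. If $n$ is even, each $l_i$ is itself a contact form. Indeed, on $l_i=0$ we have $A=A_1=\det(M|_{\Lambda_i})^2\neq0$ and $AF=B^2$. This proves the claim. Halving the divisor of $G$ on the smooth total space, we see that $\eta_G$ is a section of the $2$-torsion over $S_{\overline K}$.

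Let $\eta$ be a section over $S$. By Lemma \ref{L:hyp} and Proposition \ref{P:torsion}(1), it agrees with some $\eta_G$ on a pencil, hence on all of $S_{\overline K}$. As $\eta$ is defined over $K$, for every $\gamma\in\Gal(E/K)$ we have $\eta_{l_J}=0$, where $J$ is the symmetric difference of $I$ and $\gamma I$. Proposition \ref{P:torsion}(2) gives $J=\emptyset$. So $l_I$ is $1$ or $f$. Since $\eta_G=\eta_{R/G}$, we may assume $G\in\{1,f,U,V\}$, where the last two occur only for odd $n$.

The class $\theta_U$ is defined over $K$, and $s$ is typical. So the theta classes of $C$ over $K$ are among
\[
\theta_U,\quad\theta_V,\qquad\text{and, for odd $n$,}\quad\theta_1,\quad\theta_f.
\]
Here $\deg U=\deg V=n-3$, and $\deg f=4\leq n-3$ for odd $n\geq7$. All these classes are effective by \eqref{E:eff}. Thus $C$ has no representation over $K$.
\end{proof}

\begin{prop}\label{P:dim}
The Zariski closure of these counterexamples has dimension at least $N(N-1)/2$.
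\end{prop}

\begin{proof}
By Lemma \ref{L:Hilbert}, the closure contains the curve of every geometric point of $\mathcal P$ with $F\neq0$. Taking $\xi=\zeta=0$ and $\mu=\nu=0$, we see that it contains all the curves $A_0A_1L^2=0$, for a fixed $L\neq0$. The form $A_1$ is monic in $y$. So it suffices to bound from below the dimension of the image of $((\Lambda_i),\Phi)\mapsto A_1$.

The source is irreducible of dimension $N^2-N$, and $A_1$ is smooth at a general point. Fix a smooth $A_1$. It has finitely many theta characteristics. By Theorem \ref{T:Dixon}(2) and comparison of the coefficients of $y$, the possible $\Phi$ lie in finitely many orbits of the orthogonal group, which has dimension $N(N-1)/2$. Given $\Phi$, the eigenspaces of $\Phi(\alpha_i,1)$ are lines, since $A_1$ is smooth. This matrix therefore has finitely many invariant subspaces, and there are finitely many choices of $\Lambda_i$. So the image has dimension at least $N^2-N-N(N-1)/2=N(N-1)/2$.
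\end{proof}

\subsection{Quintics}\label{SS:five}

Put $A=A_{\mathrm{cub}}$. On this cubic, $l_i$ cuts out a divisor $o+2D_i$. Let $o_1=(1:0:0)$. The line $z=0$ cuts out $2o+o_1$. The line $2y=f_2z$ cuts out $2o_1+o_2$, and $o_2\neq o_1$ because $f_3\neq0$. So the class $\epsilon=o_1-o$ satisfies $2\epsilon=o_1-o_2\neq0$.

Define points of the cubic by $o'\sim o+2\epsilon$ and $D_i'\sim D_i-\epsilon$. Then $o'\neq o$ is $K$-rational, and $o'+2D_i'$ is cut out by a line $l_i'$. The Galois group permutes these lines as it permutes the $l_i$. In $K$-coordinates with $o'=(0:1:0)$, write $A=c_1y^2+2c_2y+c_3$, with binary forms $c_j$. Put $Q'=c_1y+c_2$ and $f'=Q'^2-c_1A=c_2^2-c_1c_3$. We may scale the $l_i'$ so that $f'=l_1'l_2'l_3'l_4'$. Set
\[
B=QQ',\qquad R=ff',\qquad F=(B^2-R)/A.
\]
Then $F$ is a quintic form over $K$. A common factor of $f$ and $f'$ would be the $K$-rational line through $o$ and $o'$, and no $l_i$ is $K$-rational. So $R$ is squarefree. As $A$ is smooth of odd degree, all the hypotheses of Proposition \ref{P:torsion} hold. Let $S$ be the variety of linear forms $L$ for which $F_L$ defines a smooth curve $C_L$.

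\begin{lem}\label{L:five}
Let $G=l_Il_J'$ have degree four, with $|I|$ even. For $L\in S(\overline K)$, the form $G$ is a contact form of $C_L$. The class $\theta_G$ is non-effective if $|I|=2$ and $J\notin\{I,I^c\}$, and it is effective otherwise.
\end{lem}

\begin{proof}
Put $G'=R/G$. On the cubic, both $l_il_j$ and $l_i'l_j'$ are contact forms of class $D_i-D_j$. These classes match the three partitions of $\{1,2,3,4\}$ into pairs with the three non-zero $2$-torsion points. So $G$ and $G'$ have a common class $\vartheta$ on the cubic, and $\vartheta\neq0$ exactly in the first case of the lemma.

Suppose $\vartheta\neq0$. Then $\vartheta=\theta_M$ for a net $M$ with $\det M=A$. There are vectors $\xi,\zeta$ of linear forms with $G\equiv\xi\T(\adj M)\xi$ and $G'\equiv\zeta\T(\adj M)\zeta$ modulo $A$. Since $GG'\equiv B^2$, we can choose the sign of $\zeta$ so that $B\equiv\xi\T(\adj M)\zeta$. With $\Xi=(\xi,\zeta)$, we get
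\begin{equation}\label{E:five}
\frac1A\begin{pmatrix}G&B+LA\\B+LA&G'\end{pmatrix}=\Xi\T M^{-1}\Xi+P
\end{equation}
for a net $P$ of size two. Lemma \ref{L:border} gives a net with determinant $-F_L$ and diagonal cofactor $-G$. So $G$ is a contact form, and $\theta_G$ is non-effective by \eqref{E:cof}.

Suppose $\vartheta=0$. Then $G\equiv\xi^2$, $G'\equiv\zeta^2$ and $B\equiv\xi\zeta$ modulo $A$, for quadratic forms $\xi,\zeta$. So \eqref{E:five} holds with the $1\times1$ matrix $M=(A)$. Lemma \ref{L:border} gives a symmetric matrix of size three with determinant $-F_L$ and diagonal cofactors $\det P,-G',-G$. If $\det P=0$, then $P$ is a linear form times a constant matrix of rank at most one. This would make $F_L$ a linear form times a square, which is impossible. So $G$ and $\det P$ are contact forms with $\theta_G=\theta_{\det P}$. This class is effective by \eqref{E:eff}.
\end{proof}

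\begin{prop}\label{P:five}
For every typical $L\in S(K)$, the quintic $C_L$ is a counterexample.
\end{prop}

\begin{proof}
Let $\gamma\in\Gal(E/K)$ be non-trivial, and number the lines so that $\gamma=(12)(34)$. It takes $G=l_1l_3l_1'l_4'$ to $R/G$, up to a scalar. So the non-effective class $\theta_G=\theta_{R/G}$ is defined over the fixed field of $\gamma$. It is a theta characteristic there by Lemma \ref{L:ob}(1). By Lemma \ref{L:biquad}, $C_L$ has a representation over every completion.

Products of the forms in Lemma \ref{L:five} show that all $l_il_j$ and $l_i'l_j'$ are contact forms on every smooth member of the family. As the degree is odd, the set of points where $l_i$ meets the curve with odd multiplicity is therefore exactly $\{o\}$. For $l_i'$ it is $\{o'\}$. Hence $l_Il_J'$ is a contact form if and only if $|I|$ and $|J|$ are both even.

As in Proposition \ref{P:counter}, a section of the $2$-torsion over $S$ is $\eta_G$ for such a product $G=l_Il_J'$. By Proposition \ref{P:torsion}(2), every $\gamma$ takes $(I,J)$ to itself or to $(I^c,J^c)$. If $|I|$ or $|J|$ is $0$ or $4$, this forces $G\in\{1,f,f',R\}$. Otherwise $I$ and $J$ are pairs with the same stabilizer, so $J\in\{I,I^c\}$. The theta classes of $C_L$ over $K$ are the classes $\theta_G=H+\eta_G$ for these $G$. All are effective, by Lemma \ref{L:five} and because $\theta_1=\theta_R=H$.
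\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
For $4\mid n$, use Theorem \ref{Main2}. For $n=5$, use Proposition \ref{P:five} and Lemma \ref{L:Hilbert}; here $7n-15=\dim|\OO(5)|$. In the other cases $N\geq n-5$. Propositions \ref{P:counter} and \ref{P:dim} then give counterexamples whose closure has codimension at most
\[
\frac{n(n+3)}2-\frac{(n-5)(n-6)}2=7n-15.\qedhere
\]
\end{proof}

\subsection{Concluding remarks}

\begin{rem}\label{R:limit}
There is a counterexample of degree $n$ with a non-effective theta class over $K$ if and only if $4\mid n$. Section \ref{S:four} gives one direction. Conversely, let $4\nmid n$, and suppose that $C$ has a representation over every $K_v$. Then it has a divisor of odd degree over every $K_v$. For odd $n$ this is a line section, and for $n\equiv2\bmod4$ it is a theta characteristic, of degree $n(n-3)/2$. By Lemma \ref{L:ob}(1), the obstruction of any theta class over $K$ vanishes at all places, so it vanishes. A non-effective theta class would thus give a representation over $K$.
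\end{rem}

\begin{rem}
Proposition \ref{P:dim} gives the better codimension bounds $4n-3$ for $n\equiv2\bmod4$ and $5n-6$ for $n\equiv3\bmod4$. We do not claim that any of the bounds for $4\nmid n$ is sharp.
\end{rem}

\end{document}
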